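\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\n}{{\bf n}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\w}{{\bf w}}
\newcommand{\m}{{\bf m}}
\newcommand{\f}{{\bf f}}
\newcommand{\bH}{{\bf H}}
\newcommand{\V}{{\bf V}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ve}{\varepsilon}
\newcommand{\va}{\varphi}
\newcommand{\pf}{\noindent{\bf Proof.\quad}}
\newcommand{\epf}{\hfill$\Box$\medskip}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

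\begin{document}
\title{Existence of global weak solutions to the simplified Ericksen-Leslie system in conservation form in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the simplified Ericksen-Leslie system in dimension three, with the Ericksen stress in conservation form. Infinitely many global weak solutions in the energy space are constructed for arbitrary initial data of finite energy, with no symmetry and no condition on the range of the director. The solutions attain the data strongly. They come from convex integration, and the dissipative energy inequality is not obtained.
\end{abstract}

\section{Introduction}

A nematic liquid crystal flows like a viscous liquid while its elongated molecules keep a preferred local direction. The theory of Ericksen \cite{Er} and Leslie \cite{Le} describes this direction by a unit vector field $\n$ coupled to the velocity $\bu$. The basic analytical question is whether solutions exist for all time when the data are large. Gong, Huang and Wang \cite{GHW} answered it for compressible flows with the general Leslie stress in dimension one. In dimension three there is an obstacle already in the simplest form of the theory, due to Lin \cite{Lin}:
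\begin{equation}\label{EL}
\begin{cases}
\bu_t+\bu\cdot\nabla\bu-\Delta\bu+\nabla P=-\nabla\cdot(\nabla\n\odot\nabla\n),\\
\nabla\cdot\bu=0,\\
\n_t+\bu\cdot\nabla\n=\Delta\n+|\nabla\n|^2\n .
\end{cases}
\end{equation}
Here $\Omega$ is a bounded smooth domain in $\R^3$ or the whole space, $(\bu,\n):\Omega\times(0,\infty)\to\R^3\times\Sp$, $P$ is the pressure, and $(\nabla\n\odot\nabla\n)_{ij}=\partial_i\n\cdot\partial_j\n$ is the Ericksen stress. We prescribe
\begin{equation}\label{IB}
(\bu,\n)|_{t=0}=(\bu_0,\n_0),\qquad (\bu,\n)|_{\partial\Omega}=(0,\n_0).
\end{equation}
Smooth solutions obey the energy law
\begin{equation}\label{law}
\cE(t)+\int_0^t\!\!\int_\Omega\Big(|\nabla\bu|^2+\big|\Delta\n+|\nabla\n|^2\n\big|^2\Big)\le\cE_0,
\qquad \cE=\frac12\int_\Omega\big(|\bu|^2+|\nabla\n|^2\big),
\end{equation}
where $\cE_0$ is the energy of the data. This bounds the Ericksen stress only in $L^1$. Along the Ginzburg-Landau approximation of Lin and Liu \cite{LL} the stress may concentrate on curves, so its limit is not identified.

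In dimension two, global weak solutions for arbitrary data were found in \cite{LLW,Ho}; see \cite{HLW} for the Leslie stress and \cite{Ko,DHW} for the Ginzburg-Landau limit. In dimension three, smooth solutions can blow up \cite{HLLW}. Lin and Wang \cite{LW} obtained global weak solutions when $\n_0$ takes values in a hemisphere. The same condition is used in \cite{LLaW} for compressible flows and in the recent work \cite{BN} on flows with a rigid body. Kortum and Wang \cite{KW} treated axisymmetric data without swirl. For general data there are measure-valued solutions \cite{La}, whose momentum equation contains a defect measure. In this paper we solve \eqref{EL} itself, in the energy space, for general data.

\subsection{Weak formulation and statement of main results}

Let $\mathcal V$ be the space of divergence-free fields in $C_0^\infty(\Omega;\R^3)$. Let $\bH$ and $\V$ be its completions in the norms $\|\phi\|_2$ and $\|\nabla\phi\|_2$. Norms such as $\|\cdot\|_p$ refer to $x$ at a fixed time. We assume
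\begin{equation}\label{data}
\bu_0\in\bH,\qquad \n_0:\Omega\to\Sp,\quad\nabla\n_0\in L^2,\qquad
\n_0|_{\partial\Omega}\in H^{3/2}(\partial\Omega).
\end{equation}
The last condition, also used in \cite{KW}, is void when $\Omega=\R^3$.

\begin{definition}\label{defweak}
A pair $(\bu,\n)$ is a global weak solution of \eqref{EL}--\eqref{IB} if the following hold.
\begin{itemize}
\item[(1)] $\bu\in L^\infty(0,\infty;\bH)\cap L^2_{\rm loc}([0,\infty);\V)$, $|\n|=1$, $\nabla\n\in L^\infty(0,\infty;L^2)$, and $\n=\n_0$ on $\partial\Omega$.
\item[(2)] For all $\phi,\psi\in C_0^\infty(\Omega\times[0,\infty);\R^3)$ with $\nabla\cdot\phi=0$,
\begin{align}
\int_0^\infty\!\!\int_\Omega\Big(-\bu\cdot\phi_t+(\nabla\bu-\bu\otimes\bu-\nabla\n\odot\nabla\n):\nabla\phi\Big)&=\int_\Omega\bu_0\cdot\phi(0),\label{wu}\\
\int_0^\infty\!\!\int_\Omega\Big(-\n\cdot\psi_t+\nabla\n:\nabla\psi+(\bu\cdot\nabla\n-|\nabla\n|^2\n)\cdot\psi\Big)&=\int_\Omega\n_0\cdot\psi(0).\label{wn}
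\end{align}
\end{itemize}
\end{definition}

The stress in \eqref{wu} is that of the map $\n$ itself. It is not replaced by the force $(\nabla\n)^T(\Delta\n+|\nabla\n|^2\n)$, which is equivalent for smooth maps but not for maps with singularities. We write
$$
\langle\cF(\n),\phi\rangle=\int_\Omega\nabla\n\odot\nabla\n:\nabla\phi\quad(\phi\in\mathcal V),\qquad
\cR(\n)=\n_t-\Delta\n-|\nabla\n|^2\n .
$$
Wherever $\n$ is smooth, $\cR(\n)$ is orthogonal to $\n$. Our main result is the following.

\begin{theorem}\label{main}
For any data satisfying \eqref{data}, the problem \eqref{EL}--\eqref{IB} has infinitely many global weak solutions with these properties.
\begin{itemize}
\item[(i)] $(\bu(t),\nabla\n(t))\to(\bu_0,\nabla\n_0)$ strongly in $L^2$ as $t\to0$.
\item[(ii)] $\cF(\n)\in L^2_{\rm loc}([0,\infty);\V')$, and for every $t>0$
$$
\frac12\|\bu(t)\|_2^2+\int_0^t\|\nabla\bu\|_2^2\le\frac12\|\bu_0\|_2^2+\int_0^t\langle\cF(\n),\bu\rangle .
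$$
\item[(iii)] If $\Omega=\R^3$ and $\cE_0>0$, then $\cE(t)+\int_0^t\|\nabla\bu\|_2^2\le C\cE_0$ for all $t>0$, with an absolute constant $C$.
\end{itemize}
\end{theorem}

The solutions of \cite{LW,KW} also satisfy \eqref{law}. We do not prove \eqref{law} for ours, nor that their tension field $\Delta\n+|\nabla\n|^2\n$ is square integrable. The existence of Leray-Hopf solutions for general data, as posed in \cite{LW}, is therefore not settled here.

Theorem \ref{main} follows from a more general statement: a motion of the director that violates the equation by an integrable error can be corrected.

\begin{definition}\label{defadm}
A map $\bar\n\in C([0,\infty);L^1_{\rm loc}(\Omega))$ with values in $\Sp$, equal to $\n_0$ at $t=0$ and on $\partial\Omega$, is an admissible path if the following hold.
\begin{itemize}
\item[(A1)] $\sup_t\|\nabla\bar\n\|_2<\infty$, and $\bar\n$ is smooth on an open set $U\subset\Omega\times(0,\infty)$ whose slice at each $t>0$ has full measure.
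\item[(A2)] The function $\cR(\bar\n)$, computed on $U$, satisfies $\sup_{t>0}\|\cR(\bar\n)\|_1<\infty$. It equals the distribution $\cR(\bar\n)$ on $\Omega\times(0,\infty)$.
\item[(A3)] $\sup_t\int_t^{t+1}\|\cF(\bar\n)\|_{\V'}^2<\infty$. If $\Omega=\R^3$, then also $\cF(\bar\n)\in L^2(0,\infty;\V')$.
\end{itemize}
It is compatible with the data if in addition
\begin{itemize}
\item[(A4)] $\nabla\bar\n(t)\to\nabla\n_0$ in $L^2$ and $\cR(\bar\n)(t)\to-\bu_0\cdot\nabla\n_0$ in $L^1$ as $t\to0$.
\end{itemize}
\end{definition}

\begin{theorem}\label{flex}
Let $\bar\n$ be an admissible path and $0<\ve<1$. There is a global weak solution $(\bu,\n)$ with property (ii) such that, for every $t>0$,
\begin{gather}
\|\n-\bar\n\|_{W^{1,1}}+\|\cF(\n)-\cF(\bar\n)\|_{\V'}\le\ve e^{-t},\label{f1}\\
\|\nabla(\n-\bar\n)\|_2^2\le C\|\cR(\bar\n)+\bu\cdot\nabla\bar\n\|_1+C\int_{\{|\bu|>1/\ve\}}|\bu|^2+\ve,\label{f2}
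\end{gather}
where $C$ is absolute. If $\bar\n$ is compatible with the data, then (i) holds as well.
\end{theorem}

The proof has two main ideas. The first is a radial, time-periodic approximate solution of the harmonic map heat flow. Its core turns around a great circle, and the resulting twist is released periodically in a thin shell, using $\pi_1(\Sp)=0$. From far away it looks like a point source for the heat equation. A lattice of small copies cancels a given error in the director equation, at a cost in energy proportional to the $L^1$ norm of that error. Since each copy is radial, its large elastic force is a gradient and is absorbed by the pressure. This last point is why the method does not cover compressible flows or the general Leslie stress.

The second idea produces an admissible path for every $\n_0$. We project a perturbation of the linear heat flow to the sphere, in such a way that at almost every time all singularities are rotated hedgehogs to leading order. The singular part of their force again vanishes on $\mathcal V$.

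Several ingredients have well-known precursors. The iteration is in the spirit of convex integration \cite{DS}, which gave existence for arbitrary data for the Euler equations in \cite{Wi}. Rivi\`ere \cite{Ri} built irregular harmonic maps by repeatedly inserting small dipoles. Our lattice has the critical scaling of Cioranescu and Murat \cite{CM}. Section 4 combines the projection argument of \cite{HKL}, uniform transversality in the spirit of \cite{Do}, and a parabolic form of the Alexander trick. Other mechanisms of non-uniqueness appear in \cite{Co,BDH,To,GHL}.

Section 2 constructs the radial model. Section 3 solves the director equation for given velocities. Section 4 constructs an admissible path, and Section 5 couples the director to the fluid and proves both theorems.

\section{A radial model for the director}

Throughout, $\eta\in C_0^\infty(B_2)$ is radial, with $0\le\eta\le1$ and $\eta=1$ on $B_1$. We denote by $\cQ(\zeta)$ the rotation about $\zeta\in\R^3$ by the angle $|\zeta|$, and by $\exp_p$ the exponential map of $\Sp$. We begin with the cancellation that controls all singular stresses in this paper.

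\begin{lemma}\label{radial}
Let $\nu=(x-a)/|x-a|$, and let $k=k(|x-a|)$ be integrable on $B_r(a)$. For every $\phi\in\mathcal V$,
$$\int_{B_r(a)}k\,\nu\otimes\nu:\nabla\phi=\int_{B_r(a)}k\,\mathbb I:\nabla\phi=0 .$$
\end{lemma}

\pf The second integrand vanishes. The first integral equals
$$\int_0^rk(z)z^2\frac{d}{dz}\Big(\int_{\Sp}\phi(a+z\omega)\cdot\omega\,d\omega\Big)dz,$$
and the flux of $\phi$ through every sphere is zero. \epf

Let $\mathcal T=\{(p,\xi):p\in\Sp,\ \xi\perp p,\ |\xi|\le1\}$.

\begin{lemma}\label{model}
For each $0<h<\frac12$ there are $R>1$ and a smooth map $D(p,\xi;y,s)$ from $\mathcal T\times\R^3\times\R$ to $\Sp$, radial in $y$ and $1$-periodic in $s$, such that
\begin{gather}
D(p,0;y,s)=p,\qquad D(p,\xi;y,s)=\exp_p\Big(\frac{\xi}{4\pi|y|}\Big)\ \text{ for }|y|\ge R,\label{m1}\\
\int_0^1\!\!\int_{\R^3}|\cR(D)|\le C_*h,\qquad\int_0^1\!\!\int_{\R^3}|\nabla D|^2\le C_*(|\xi|+h).\label{m2}
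\end{gather}
Here $\cR$ and $\nabla$ act in $(y,s)$, and $C_*$ is an absolute constant.
\end{lemma}

\pf All constants in this proof are absolute.

\step{1} We first construct a phase function. Let $m=|\xi|$, and define $a\in[0,1)$ by $2\pi|B_a|=m$. Fix a smooth nondecreasing $\Psi$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Set
$$
\psi(y)=\Psi\Big(\frac{a^2-|y|^2}{h}\Big),\qquad
\beta(s)=k+\Psi\Big(\frac{3(s-k)}{h^2}\Big)\quad(k\le s\le k+1,\ k\in\Z).
$$
Off the shell $\Sigma=\{a^2-2h\le|y|^2\le a^2\}$, the function $\psi$ is locally equal to $0$ or $1$. We have $|\Sigma|\le Ch$, so $\mu=m-2\pi\int\psi$ lies in $[0,Ch]$. Also
$$|\nabla\psi|^2+|\nabla^2\psi|+\beta'\le Ch^{-2}.$$
The function
$$\va_0(y,s)=2\pi\int_0^\infty\beta'(s-\sigma)\,e^{\sigma\Delta}\psi(y)\,d\sigma$$
is radial and $1$-periodic, and it solves $(\partial_s-\Delta)\va_0=2\pi\beta'\psi$. Since $0\le\psi\le1_{B_1}$,
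$$0\le e^{\sigma\Delta}\psi\le\min(1,\sigma^{-3/2}),\qquad|\nabla e^{\sigma\Delta}\psi|\le C\min(\sigma^{-1/2},\sigma^{-2}).$$
As $\beta'$ has integral one over a period, we obtain $0\le\va_0\le C$ and $|\nabla\va_0|\le C/h$.

The mean of $\va_0$ in $s$ is $2\pi(-\Delta)^{-1}\psi$, which equals $(m-\mu)/(4\pi|y|)$ for $|y|\ge1$. For $k\ne0$, the $k$-th Fourier coefficient of $\va_0$ in $s$ is a bounded multiple of the convolution of $\psi$ with $e^{-\sqrt{2\pi ik}|y|}/|y|$. Hence the mean-free part $\tilde\va$ of $\va_0$ and its derivatives decay exponentially in $|y|\ge2$, uniformly in $m$ and $s$. Multiplying the equation by $\va_0$ gives
$$\int_0^1\!\!\int|\nabla\va_0|^2=2\pi\int_0^1\!\!\int\beta'\psi\va_0\le Cm .$$
Fix a smooth radial $\Gamma_0$ equal to $1/(4\pi|y|)$ for $|y|\ge1$, and put
$$\va=\va_0-\big(1-\eta(2y/R)\big)\tilde\va+\mu\Gamma_0 .$$
If $R=R(h)$ is large, then $\va=m/(4\pi|y|)$ for $|y|\ge R$, and
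\begin{equation}\label{phase}
\begin{gathered}
(\partial_s-\Delta)\va=2\pi\beta'\psi+q,\qquad|q|\le C,\qquad\int_0^1\!\!\int|q|\le Ch,\\
|\nabla\va|\le C/h,\qquad\int_0^1\!\!\int|\nabla\va|^2\le C(m+h).
\end{gathered}
\end{equation}

\step{2} For $m>0$ let $e_1=p$, $e_2=\xi/m$, $e_3=e_1\times e_2$, and define
\begin{equation}\label{D}
D=\cQ(\va e_3)\,\cQ\Big(-2\pi\beta\big(\cos\tfrac{\pi\psi}{2}\,e_1+\sin\tfrac{\pi\psi}{2}\,e_3\big)\Big)e_1 .
\end{equation}
This map is $1$-periodic in $s$. If $a^2\le h$, then $\psi\equiv0$ and $D=\exp_p(\Gamma_0\xi)$. So $D$ extends smoothly to $\xi=0$, and \eqref{m1} holds.

Consider a point of $\R^3\times[0,1]$ outside $\Sigma\times[0,h^2]$. Near it we have
$$
D=\exp_p(\va e_2)\ \text{ if }\psi=0\text{ or }\beta\in\Z,\qquad
D=\exp_p\big((\va-2\pi\beta)e_2\big)\ \text{ if }\psi=1 .
$$
In each case \eqref{phase} gives $|\cR(D)|=|q|$ and $|\nabla D|=|\nabla\va|$.

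The remaining set $\Sigma\times[0,h^2]$ has measure at most $Ch^3$. There $D$ is a function of $(\va,\psi,\beta)$ with bounded derivatives. The chain rule gives
$$|\cR(D)|+|\nabla D|^2\le C\big(|(\partial_s-\Delta)\va|+|\Delta\psi|+\beta'+|\nabla\va|^2+|\nabla\psi|^2\big)\le Ch^{-2}.$$
Integration yields \eqref{m2}. \epf

\section{The director equation with a given velocity}

The next lemma is the basic correction step. We state it for families, since the velocity will be found by a fixed point argument.

\begin{lemma}\label{onestep}
Let $U\subset\Omega\times(0,\infty)$ be open, and let $K\subset{\rm int}\,K'$ with $K,K'\subset U$ compact. Suppose that $\n\in C^\infty(U;\Sp)$ and $\f\in C(\R;L^1(\R^3;\R^3))$ depend continuously on a parameter in a compact metric space. Suppose also that ${\rm supp}\,\f\subset K$ and $\f\cdot\n=0$.

Then for each $\ve>0$ there is $\n'\in C^\infty(U;\Sp)$, depending continuously on the parameter, such that $\w=\n'-\n$ is supported in $K'$ and, for all times and parameters,
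\begin{gather}
\|\w\|_{W^{1,1}}+\|\cR(\n')-\cR(\n)+\f\|_1+\|\cF(\n')-\cF(\n)\|_{\V'}\le\ve,\label{s1}\\
\|\nabla\w\|_2^2\le2C_*\|\f\|_1+\ve .\label{s2}
\end{gather}
\end{lemma}

\pf \step{1} Mollify $\f$ in $(x,t)$ and project the result onto $\n^\perp$. By compactness of the family, this approximates $\f$ in $L^\infty_tL^1_x$ uniformly in the parameter. After slightly enlarging $K$, we may thus assume that $\f$ is smooth and depends continuously on the parameter in $C^\infty$.

Fix $M\ge1$ with $|\f|\le M$. Fix $\vartheta\in C_0^\infty({\rm int}\,K')$ with $0\le\vartheta\le1$ and $\vartheta=1$ near $K$. Let $\Lambda$ bound the volume of the time slices of $K'$. Choose $h$ so small that $8(C_*+1)M\Lambda h\le\ve$, and take $D$ and $R$ from Lemma \ref{model}.

The functions
$$E_1(p,\xi,s)=\int_{\R^3}|\nabla D|^2dy,\qquad E_2(p,\xi,s)=\int_{\R^3}|\cR(D)|\,dy$$
are continuous on $\mathcal T\times\R/\Z$. So we can fix an integer $N$ such that
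\begin{equation}\label{average}
\frac1N\sum_{i=0}^{N-1}E_k\Big(p,\xi,s+\frac iN\Big)\le\int_0^1E_k(p,\xi,s')\,ds'+h,\qquad k=1,2,
\end{equation}
for all $p,\xi,s$. We now introduce a length $\ell\to0$. The constants $C$ and the terms $o(1)$ below are uniform in $t$ and in the parameter, and $C$ is independent of $\ell$.

\step{2} Tile $\R^3$ by cubes of side $\ell$ centered at $x_j=\ell j$, $j\in\Z^3$. In the $j$-th cube write $z=|x-x_j|$. Set
$$r=M\ell^3,\qquad\rho=\ell^{5/3},\qquad\text{so that }\ Rr\ll\rho\ll\ell .$$
Let $\Gamma$ be the $\Z^3$-periodic solution of $-\Delta\Gamma=\sum_j\delta_j-1$, normalized so that $\Gamma_1=\Gamma-1/(4\pi|y|)$ vanishes at $0$. Near $0$ the function $\Gamma_1$ is smooth and even, hence $O(|y|^2)$. With $\eta_j=\eta((x-x_j)/2\rho)$, define in the $j$-th cube
$$
X=x-\vartheta(x_j,t)\,\eta_j\,(x-x_j),\qquad
G=\ell^2(\Gamma-\eta_j\Gamma_1)\Big(\frac{x-x_j}{\ell}\Big).
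$$
Then $|G|+|\nabla G|\le C\ell^3z^{-2}$ and $|\Delta G|\le C$ for $z>0$. For $z\ge4\rho$ we have $X=x$ and $\Delta G=1$. For $z\le2\rho$ we have $G=\ell^3/(4\pi z)$.

Call $j$ active at time $t$ if $\vartheta(x_j,t)=1$, and let $A$ be the union of the balls $\{z\le\rho\}$ with active $j$. For small $\ell$, $\f$ vanishes on all inactive cubes. Define
\begin{equation}\label{glue}
\n'=\begin{cases}
\displaystyle D\Big(\n(x_j,t),\frac{\f(x_j,t)}M;\frac{x-x_j}r,\frac t{r^2}+\frac{j_1}N\Big)&\text{in }A,\\[2mm]
\exp_{\n(X,t)}\big(G\,\f(X,t)\big)&\text{outside }A,
\end{cases}
\end{equation}
where $G\f$ means $0$ in inactive cubes.

In an active cube, $X=x_j$ for $z\le2\rho$. By \eqref{m1} the two formulas therefore agree for $Rr\le z\le2\rho$. Near a time at which $j$ changes its status, $\f$ vanishes on the cube, and $\n'=\n(X,t)$ in either case. Hence $\n'$ is smooth and depends continuously on the parameter, and $\w$ is supported in $K'$.

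\step{3} We estimate $\n'$ outside $A$. At each time only $O(\ell^{-3})$ cubes are involved, and all integrals below are taken over these cubes. Put $g=\ell^3z^{-2}$. Then
$$\int_{\{z\ge\rho\}}g^4\le C\ell^{9}\rho^{-5}=C\ell^{2/3}.$$
On $\{z\ge4\rho\}$, the map $\n'$ is a smooth function of $(x,t,G)$ of the form $\n+G\f+O(G^2)$. Since $\Delta G=1$ there,
$$|\w|+|\nabla\w|\le Cg,\qquad|\cR(\n')-\cR(\n)+\f|\le C(g+g^2).$$
The set $\{z<4\rho\}$ has measure $O(\ell^2)$. On its part outside $A$ we have $|\nabla\n'|\le C\ell^{-1/3}$ and $|\cR(\n')|\le C/\rho=C\ell^{-5/3}$. Altogether,
\begin{equation}\label{out}
\|\w\|_{L^1}+\|\nabla\w\|_{L^4(A^c)}+\|\cR(\n')-\cR(\n)+\f\|_{L^1(A^c)}=o(1).
\end{equation}

\step{4} By scaling, an active ball contributes at most $rE_1$ to $\int|\nabla\n'|^2$ and at most $rE_2+C\rho^3$ to $\int|\cR(\n')|$. Here $E_k$ is evaluated at the arguments in \eqref{glue}. The term $C\rho^3$ comes from the time derivatives of $\n(x_j,t)$ and $\f(x_j,t)$.

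Group the indices into rows of $N$ consecutive values of $j_1$. Along a row, the first two arguments vary by $O(\ell)$, while the phases run through the $N$ shifts in \eqref{average}. Sum over the rows that contain an active index, using \eqref{m2} and $r=M\ell^3$. This gives
\begin{equation}\label{in}
\int_A|\nabla\n'|^2\le C_*\|\f\|_1+\frac\ve8+o(1),\qquad\int_A|\cR(\n')|\le\frac\ve8+o(1).
\end{equation}
Since $|A|\to0$, it follows that $\|\nabla\w\|_{L^1(A)}=o(1)$.

Finally, $\n'$ is radial in each ball of $A$. By Lemma \ref{radial}, the functional $\cF(\n')-\cF(\n)$ is represented by the tensor
$$1_{A^c}\nabla\n'\odot\nabla\n'-\nabla\n\odot\nabla\n .$$
Its $L^2$ norm is $o(1)$ by \eqref{out}. Thus \eqref{s1} and \eqref{s2} hold for small $\ell$. \epf

We now iterate the lemma. Let $\mathcal X$ be the Fr\'echet space $C([0,\infty);L^1_{\rm loc}(\Omega;\R^3))$.

\begin{proposition}\label{director}
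Let $\bar\n$ be an admissible path and $0<\ve<1$. Let $\cK\subset\mathcal X$ be compact, with $\|\bu(t)\|_2\le M$ for all $\bu\in\cK$ and $t\ge0$. Then one can assign to each $\bu\in\cK$ a map $\n=\n[\bu]$ with values in $\Sp$ so that the following hold.
\begin{itemize}
\item[(a)] $\n=\n_0$ on $\partial\Omega$, and \eqref{wn}, \eqref{f1}, \eqref{f2} hold.
\item[(b)] The map $\bu\mapsto\cF(\n[\bu])-\cF(\bar\n)$ is continuous from $\cK$ to $L^2(0,\infty;\V')$.
\item[(c)] If (A4) holds and $\bu(t)\to\bu_0$ in $L^2$, then $\nabla\n(t)\to\nabla\n_0$ in $L^2$ as $t\to0$.
\end{itemize}
\end{proposition}

\pf \step{1} Write $\cR_\bu(\n)=\cR(\n)+\bu\cdot\nabla\n$ and $\f=\cR_\bu(\bar\n)$. Let $\gamma_k=c\ve2^{-k}$, with a small absolute constant $c>0$. Choose compact sets $\emptyset=K_0\subset K_1\subset\cdots$ exhausting $U$, and functions $\chi_k\in C_0^\infty({\rm int}\,K_k)$ with $0\le\chi_k\le1$ and $\chi_k=1$ on $K_{k-1}$. Start from $\n^0=\bar\n$ and $L_1=1/\ve$.

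Suppose that $\n^{k-1}$ and $L_k$ are known, with $\n^{k-1}=\bar\n$ off $K_{k-1}$. Apply Lemma \ref{onestep} to $\n^{k-1}$ and $\chi_k\cR_\bu(\n^{k-1})$, with parameter $\bu\in\cK$ and $K'=K_k$. We obtain $\n^k=\n^{k-1}+\w^k$. The tolerance $\ve_k$ is chosen so that
\begin{equation}\label{tol}
\ve_k\Big(1+L_k+\sum_{j<k}\sup|\nabla\w^j|\Big)\le\gamma_ke^{-t}\qquad\text{on }K_k,
\end{equation}
where the suprema include $\bu\in\cK$. We then choose $L_{k+1}\ge L_k+1$ with $M^2\sup|\nabla\w^k|\le\gamma_kL_{k+1}$. By \eqref{s1},
\begin{equation}\label{res}
\cR_\bu(\n^k)=(1-\chi_k)\f+\bu\cdot\nabla\w^k+{\bf o}^k,\qquad\|{\bf o}^k\|_1\le\gamma_k,
\end{equation}
and ${\bf o}^k$ is supported in $K_k$.

\step{2} Fix $\bu$ and $t>0$, and put
$$\delta_k=\|\nabla\w^k\|_2^2,\qquad\kappa_k^2=\int_{\{L_k<|\bu|\le L_{k+1}\}}|\bu|^2 .$$
Split $\Omega$ according to the size of $|\bu|$. The choices of $\ve_k$ and $L_{k+1}$ give
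\begin{equation}\label{drift}
\|\bu\cdot\nabla\w^k\|_1\le L_k\|\nabla\w^k\|_1+\kappa_k\delta_k^{1/2}+\frac{M^2}{L_{k+1}}\sup|\nabla\w^k|\le\kappa_k\delta_k^{1/2}+2\gamma_k .
\end{equation}
Note that $\chi_{k+1}(1-\chi_k)=\chi_{k+1}-\chi_k\ge0$. From \eqref{s2}, \eqref{res} and Young's inequality we get
$$\delta_{k+1}\le\frac12\delta_k+C\big(\|(\chi_{k+1}-\chi_k)\f\|_1+\kappa_k^2+\gamma_k\big),\qquad
\delta_1\le C\|\f\|_1+\gamma_1,$$
with $C$ absolute. The sets defining the $\kappa_k$ are disjoint, so summation yields
\begin{equation}\label{sum}
\sum_{k>m}\delta_k\le\delta_m+C\Big(\|\f\|_1+\int_{\{|\bu|>L_m\}}|\bu|^2+\gamma_m\Big),\qquad m\ge1 .
\end{equation}
By \eqref{tol}, the increments are almost orthogonal:
\begin{equation}\label{orth}
\sum_{j<k}\Big|\int\nabla\w^j:\nabla\w^k\Big|\le\gamma_k .
\end{equation}
Therefore $\sum\nabla\w^k$ converges in $L^2$ at every time, and its partial sums are bounded uniformly in $t$. The series $\sum\w^k$ also converges in $W^{1,1}_0$, uniformly in $t$ and $\bu$. Set $\n=\bar\n+\sum\w^k$. Then $|\n|=1$, and \eqref{f2} follows from \eqref{sum} with $m=1$ and \eqref{orth}.

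\step{3} Since $\nabla\n^k\to\nabla\n$ in $L^2$, we have
$$\cF(\n)-\cF(\bar\n)=\sum_k\big(\cF(\n^k)-\cF(\n^{k-1})\big).$$
The $k$-th term has norm at most $\gamma_ke^{-t}$ in $\V'$ and depends continuously on $\bu$. This proves \eqref{f1} and (b).

By \eqref{res} and \eqref{drift}, $\|\cR_\bu(\n^k)\|_1\to0$ for every $t>0$, with a bound uniform in $t$. Each $\n^k$ is a smooth, compactly supported modification of $\bar\n$. So (A2) shows that $\n^k$ satisfies \eqref{wn} up to the source $\cR_\bu(\n^k)$. Letting $k\to\infty$ gives \eqref{wn} for $\n$.

Under the hypotheses of (c), $\|\f\|_1\to0$ as $t\to0$. For fixed $m$, the increments $\w^1,\dots,\w^m$ vanish at small times. By \eqref{sum} and \eqref{orth},
$$\limsup_{t\to0}\|\nabla(\n-\bar\n)\|_2^2\le C\Big(\int_{\{|\bu_0|\ge L_m\}}|\bu_0|^2+\gamma_m\Big).$$
Letting $m\to\infty$ proves (c). \epf

\section{Construction of an admissible path}

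\begin{proposition}\label{path}
For any data satisfying \eqref{data} there is an admissible path $\bar\n$ compatible with the data. If $\Omega=\R^3$ and $\cE_0>0$, it can be chosen so that
\begin{equation}\label{pbound}
\sup_{t>0}\big(\|\nabla\bar\n\|_2^2+\|\cR(\bar\n)\|_1\big)+\int_0^\infty\|\cF(\bar\n)\|_{\V'}^2\le C\cE_0
\end{equation}
with an absolute constant $C$.
\end{proposition}

We use the symmetric Lov\'asz local lemma \cite[Corollary 5.1.2]{AS}. It states the following. Suppose that each of finitely many events has probability at most $p$ and is mutually independent of all but at most $d$ of the others. If $ep(d+1)\le1$, then with positive probability none of the events occurs.

\medskip
\pf Let $T=\infty$ if $\Omega=\R^3$, and $T=1$ otherwise. The constants below are absolute in the first case. In the second they may depend on $\Omega$ and $\n_0$.

\step{1} Let $\bv$ solve $\bv_t=\Delta\bv$ with initial and boundary values $\n_0$. Then $|\bv|\le1$, $\bv(t)-\n_0\to0$ in $H^1$ as $t\to0$, and
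$$\|\nabla\bv(t)\|_2^2+2\int_0^t\|\bv_t\|_2^2=\|\nabla\n_0\|_2^2 .$$
The elliptic $H^2$ estimate and the Gagliardo-Nirenberg inequality for bounded functions give
\begin{equation}\label{L4}
\int_0^T\!\!\int_\Omega|\nabla\bv|^4<\infty .
\end{equation}
When $\Omega=\R^3$, this integral is at most $C\|\nabla\n_0\|_2^2$. By Hardy's inequality in $t$,
\begin{equation}\label{hardy}
\int_0^\infty\big|\{|\bv(t)|\le\tfrac34\}\big|\frac{dt}{t^2}\le16\int_0^\infty\|\bv(t)-\n_0\|_2^2\frac{dt}{t^2}\le32\|\nabla\n_0\|_2^2 .
\end{equation}

Let $\mathcal B=\{(x,t):0<t\le2T,\ |\bv(x,t)|\le\frac12\}$. If $\Omega$ is bounded, the boundary data have unit length and lie in $C^{1/2}(\partial\Omega)$. The boundary H\"older estimate at scale $\sqrt t$ then shows that ${\rm dist}(x,\partial\Omega)\ge c\sqrt t$ on $\mathcal B$.

By interior estimates there is thus $c_1\in(0,\frac1{10})$ with the following property. For $(x_0,t_0)\in\mathcal B$ and $\ell=c_1\sqrt{t_0}$, the cylinder $B_{8\ell}(x_0)\times(t_0-\ell^2,t_0+\ell^2)$ lies in $\Omega\times(0,\infty)$, and on it
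\begin{equation}\label{heat}
|\bv|\le\tfrac34,\qquad|\nabla^k\partial_t^l\bv|\le C_{k,l}\,\ell^{-k-2l}.
\end{equation}

\step{2} Let $\theta\in(0,\frac1{100})$, to be fixed in Step 3. For $(x_i,t_i)\in\mathcal B$ write
$$\ell_i=c_1\sqrt{t_i},\qquad Q_i(a,b)=B_{a\ell_i}(x_i)\times(t_i-b\theta\ell_i^2,\,t_i+b\theta\ell_i^2).$$
Choose a maximal family of points for which the cylinders $Q_i(\frac13,\frac13)$ are disjoint. Then the cylinders $Q_i=Q_i(1,1)$ cover $\mathcal B$.

Put $\hat Q_i=Q_i(8,4)$ and $\cW=\bigcup\hat Q_i$. If $\hat Q_i$ meets $\hat Q_j$, then $\ell_i/\ell_j\le1.01$. By counting volumes, each $\hat Q_i$ meets at most $N$ of the $\hat Q_j$, itself included, with $N$ absolute. From \eqref{hardy} and \eqref{heat},
\begin{equation}\label{length}
\sum_i\ell_i\le C\theta^{-1}\|\nabla\n_0\|_2^2 .
\end{equation}
In particular, only finitely many $t_i$ exceed any given positive time.

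Let $\kappa=\theta/(20N)$. Choose, one after another, switching times $t_i^\pm$ with $2\theta\ell_i^2<\pm(t_i^\pm-t_i)<3\theta\ell_i^2$, so that the cylinders
$$P_i^\pm=B_{4\ell_i}(x_i)\times\{|t-t_i^\pm|<\kappa\ell_i^2\}\subset\hat Q_i$$
are pairwise disjoint. This is possible because at most $2N$ earlier choices interfere, and each excludes an interval of length at most $5\kappa\ell_i^2$.

\step{3} For vectors $\alpha_i\in\R^3$ with $|\alpha_i|\le1/(4N)$, define
$$\m^\flat=\bv+\sum_i\alpha_i\,\eta\Big(\frac{x-x_i}{\ell_i}\Big)1_{(t_i^-,t_i^+)}(t).$$
Then $|\m^\flat-\bv|\le\frac14$. Between its jumps, $\m^\flat$ satisfies the derivative bounds of \eqref{heat} on $\hat Q_i$, with constants independent of $\theta$. We claim that $\theta$ and the $\alpha_i$ can be chosen so that
\begin{equation}\label{trans}
|\m^\flat|+\ell_i^3|\det\nabla\m^\flat|\ge\theta\quad\text{on }Q_i,\text{ for every }i .
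\end{equation}

Take the $\alpha_i$ independent and uniformly distributed in their ball. Let $\mathcal A_i$ be the event that \eqref{trans} fails somewhere in $Q_i$. We estimate its probability with all $\alpha_j$, $j\ne i$, held fixed.

The jumps divide the time interval of $Q_i$ into at most $2N+1$ subintervals. On each of them, in the variable $y=(x-x_i)/\ell_i$, the map $\m^\flat$ is within $C\theta$ of $\alpha_i+g(y)$ in $C^1(B_1)$. Here $g$ is independent of $t$ and $\alpha_i$, and $\|g\|_{C^2}\le C$. So failure on this subinterval requires
$$|\alpha_i+g(y)|+|\det\nabla g(y)|\le C\theta\quad\text{for some }y\in B_1 .$$
Cover $B_1$ by $O(\theta^{-3/2})$ balls of radius $\theta^{1/2}$. If one of them contains such a $y$, then the smallest singular value of $\nabla g(y)$ is at most $C\theta^{1/3}$. By Taylor's formula, the $C\theta$-neighborhood of the image of that ball lies in a box with sides $C\theta^{1/2}$, $C\theta^{1/2}$, $C\theta^{5/6}$. It follows that $\mathbb P(\mathcal A_i)\le C\theta^{1/3}$.

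The event $\mathcal A_i$ depends only on those $\alpha_j$ for which $\hat Q_j$ meets $\hat Q_i$. It is therefore mutually independent of all but at most $N^2$ of the other events. Fix $\theta$ so small that the local lemma applies. Then any finitely many $\mathcal A_i$ can be avoided. The $\mathcal A_i$ are open subsets of a compact product of balls, so all of them can be avoided. This proves the claim.

From now on constants may depend on $\theta$, and we use only the cylinders that meet $\{t\le T\}$. Off $\mathcal B$ we have $|\m^\flat|\ge\frac14$. Hence, by \eqref{trans} and the inverse function theorem, $\m^\flat(\cdot,t)$ has at most $C$ zeros in each slice of $\hat Q_i$. Moreover, $|\m^\flat|$ is bounded below by $c\min(1,d/\ell_i)$, where $d$ is the distance to the zeros.

\step{4} We next remove the jumps. In $P=P_i^\pm$ use the coordinates $y=(x-x_i)/\ell_i$ and $s=(t-t_i^\pm)/(\kappa\ell_i^2)$. The only jump of $\m^\flat$ in $P$ occurs on the set $\{|y|\le2,\ s=0\}$.

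By the last paragraph of Step 3, there are $R\in(\frac52,\frac72)$ and a uniform $b\in(0,\frac14)$ such that
\begin{equation}\label{ann}
|\m^\flat|\ge c\quad\text{for }\ \big||y|-R\big|\le b
\end{equation}
at $s=0$. We decrease $\kappa$ by a uniform factor. Then \eqref{ann} holds for all $|s|<1$, with a smaller $c$, and the $P_i^\pm$ remain disjoint.

Choose a smooth $\phi$ with $0\le\phi'\le1$, $\phi(z)=z$ for $z\le R-b$, and $\phi(z)=R$ for $z\ge R+b$. Choose $\lambda(s)\in(0,1]$, smooth for $s\ne0$, equal to $|s|^{1/2}$ for $|s|\le\frac14$ and to $1$ for $|s|\ge\frac12$. Define
$$
Y(y,s)=\Big(\phi\Big(\frac{|y|}{\lambda(s)}\Big)+|y|-\phi(|y|)\Big)\frac y{|y|},\qquad
\m(y,s)=\m^\flat(Y(y,s),s),
$$
where the first term in the bracket is $R$ when $s=0$. Set $\m=\m^\flat$ outside the cylinders $P_i^\pm$. The map $Y$ has three regimes:
\begin{itemize}
\item $Y=y/\lambda$ for $|y|\le(R-b)\lambda$;
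\item $\big||Y|-R\big|\le b$ for $(R-b)\lambda\le|y|\le R+b$;
\item $Y=y$ for $|y|\ge R+b$.
\end{itemize}
Also $Y=y$ for $|s|\ge\frac12$. At $s=0$ and $y\ne0$, the point $Y$ avoids the jump set. Hence $\m$ is smooth except at the centers $(x_i,t_i^\pm)$.

Introduce the local scale
$$\varrho(x,t)=\min\Big\{\sqrt t,\ \inf_{i,\pm}\big(|x-x_i|+|t-t_i^\pm|^{1/2}\big)\Big\}.$$
It is comparable to $\ell_i(|y|+\lambda)$ in $P_i^\pm$, and to $\sqrt t$ outside these cylinders. The formula for $Y$, together with \eqref{trans} in the first and third regimes and \eqref{ann} in the second, shows that on $\cW$
\begin{equation}\label{scale}
|\nabla^k\partial_t^l\m|\le C_{k,l}\,\varrho^{-k-2l},\qquad|\m|+\varrho^3|\det\nabla\m|\ge c_2
\end{equation}
for some $c_2\in(0,\frac14)$. Outside $\bigcup Q_i(4,\frac72)$ we have $\m=\bv$ and $|\bv|>\frac12$.

Let $Z_t$ be the zero set of $\m(\cdot,t)$. It has at most $C$ points in each slice of $\hat Q_i$, because $Y$ maps it injectively into the zeros of $\m^\flat$. Put $\delta=\min(\varrho,{\rm dist}(x,Z_t))$. By \eqref{scale} and the inverse function theorem, $|\m|\ge c\delta/\varrho$, and the balls $B_{c\varrho(a,t)}(a)$, $a\in Z_t$, are disjoint and lie in the slice $\cW_t$.

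\step{5} We now project to the sphere. Let $J$ be the Jacobian matrix of $\m$ in $x$, and set
$$S=\mathbb I+\eta\Big(\frac{4\m}{c_2}\Big)\Big(|J|\,(JJ^T)^{-1/2}-\mathbb I\Big),\qquad\n^*=\frac{S\m}{|S\m|}.$$
Where the cutoff is nonzero, all singular values of $J$ are comparable to $1/\varrho$. So $S$ is uniformly positive definite and obeys the derivative bounds in \eqref{scale}. The map $\n^*$ is smooth away from the zeros of $\m$ and the centers, and on $\cW$
\begin{equation}\label{nstar}
|\nabla\n^*|^2+|\nabla^2\n^*|+|\n^*_t|\le C\delta^{-2}.
\end{equation}
The integral of $\delta^{-2}$ over any slice of $\hat Q_i$ is at most $C\ell_i$. Hence
\begin{equation}\label{inW}
\int_{\cW_t}\big(|\nabla\n^*|^2+|\cR(\n^*)|\big)\le C\sum_{t_i\le2t}\ell_i .
\end{equation}
By \eqref{length}, the right side is bounded by $C\|\nabla\n_0\|_2^2$ and tends to zero as $t\to0$.

Outside $\cW$ we have $\n^*=\bv/|\bv|$ with $|\bv|>\frac12$. Taking the tangential part of the heat equation gives
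\begin{equation}\label{outW}
\cR(\n^*)=2\,\frac{\nabla|\bv|}{|\bv|}\cdot\nabla\n^*,\qquad|\nabla\n^*|\le2|\nabla\bv| .
\end{equation}
As $t\to0$, we have $\bv\cdot\nabla\bv\to0$ in $L^2$ and $|\cW_t|\to0$. Consequently
\begin{equation}\label{start}
\|\nabla\n^*\|_2^2+\|\cR(\n^*)\|_1\le C\|\nabla\n_0\|_2^2,\qquad
\lim_{t\to0}\big(\|\nabla(\n^*-\n_0)\|_2+\|\cR(\n^*)\|_1\big)=0,
\end{equation}
and $\n^*(t)\to\n_0$ in $L^1$.

The singularities add nothing to the distributional derivatives. Indeed, each $\n^*(t)$ has finitely many singular points and lies in $W^{2,1}_{\rm loc}$ by \eqref{nstar}. The singular set in space-time consists of countably many smooth curves and points, so almost every line $\{x\}\times(0,T)$ misses it. Finally, $\n^*_t$ is locally integrable.

It remains to estimate the force. Let $a\in Z_t$ and $\nu=(x-a)/|x-a|$. The Jacobian of $S\m$ at $a$ is $|J|\,O$, where $O=(JJ^T)^{-1/2}J$ is orthogonal. Taylor's formula gives $|\nabla\n^*-O\nabla\nu|\le C/\varrho$ on $B_{c\varrho(a,t)}(a)$. Therefore
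$$\Big|\nabla\n^*\odot\nabla\n^*-\frac{\mathbb I-\nu\otimes\nu}{|x-a|^2}\Big|\le\frac C{\varrho\,|x-a|}\qquad\text{on this ball}.$$
The principal term does not contribute to $\cF(\n^*)$, by Lemma \ref{radial}. The square of the remainder has integral at most $C\int\varrho^{-4}$ over the ball. In the rest of $\cW_t$ we have $|\nabla\n^*|\le C/\varrho$. Thus, except at the switching times,
\begin{equation}\label{force}
\|\cF(\n^*)\|_{\V'}^2\le C\int_\Omega|\nabla\bv|^4+C\int_{\cW_t}\varrho^{-4}.
\end{equation}
Since $(|x|+|t|^{1/2})^{-4}$ is locally integrable on $\R^3\times\R$, we have $\iint_{\hat Q_i}\varrho^{-4}\le C\ell_i$. By \eqref{L4} and \eqref{length}, $\cF(\n^*)\in L^2(0,T;\V')$. When $\Omega=\R^3$, its squared norm is at most $C\|\nabla\n_0\|_2^2$, and $\n^*$ is admissible.

If $\Omega$ is bounded, pick an interval $[t',t'']\subset(0,1)$ containing no switching time. On it, $\|\n^*_t\|_1$ and $\|\cF(\n^*)\|_{\V'}$ are bounded. Replace $\n^*(t)$ by $\n^*(\varsigma(t))$, where $\varsigma\le t''$ is smooth and nondecreasing, equals $t$ for $t\le t'$, and is constant for large $t$. This path is admissible on $[0,\infty)$.

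\step{6} Finally we arrange (A4). Let $\omega=-\n_0\times(\bu_0\cdot\nabla\n_0)$. Then $\omega\times\n_0=-\bu_0\cdot\nabla\n_0$ and $\|\omega\|_1\le\cE_0$. Write $\omega=\sum\omega_k$ with $\omega_k\in C_0^\infty(\Omega;\R^3)$ and $\sum\|\omega_k\|_1\le2\|\omega\|_1$. Take a smooth $\eta_0$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and set
$$\zeta=\sum_kt\,\eta_0(t/s_k)\,\omega_k,\qquad\bar\n=\cQ(\zeta)\n^* .$$
If $s_k\in(0,1)$ decreases to zero fast enough, then $\zeta$ is as small as we wish in $W^{2,1}\cap W^{2,\infty}$, uniformly in $t$. It tends to zero in this norm as $t\to0$, and it vanishes for $t\ge2$. Moreover, $\|\zeta_t\|_1\le C\cE_0$, and $\zeta_t\to\omega$ in $L^1$ as $t\to0$.

Direct differentiation gives
\begin{gather*}
|\cR(\bar\n)-\cQ(\zeta)\cR(\n^*)-\zeta_t\times\n^*|\le C\big(|\zeta||\zeta_t|+|\nabla^2\zeta|+|\nabla\zeta|^2+|\nabla\zeta||\nabla\n^*|\big),\\
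|\nabla\bar\n\odot\nabla\bar\n-\nabla\n^*\odot\nabla\n^*|\le C\big(|\nabla\zeta|^2+|\nabla\zeta||\nabla\n^*|\big).
\end{gather*}
Together with \eqref{start} and \eqref{force}, these inequalities prove (A1)--(A4) and \eqref{pbound}. \epf

\section{Existence of global weak solutions}

We first prove Theorem \ref{flex}. Let $A$ be the Stokes operator and $\Pi$ the Leray projection. We use the estimate
\begin{equation}\label{stokes}
\|e^{-tA}\Pi\,\nabla\cdot G\|_{6/5}\le Ct^{-1/2}\|G\|_{6/5},\qquad0<t\le1 .
\end{equation}
For bounded domains it follows from the analyticity of the Stokes semigroup in $L^p$ and \cite[Lemma 2.1]{GM}. On $\R^3$ it follows from the heat kernel.

\step{1} Put $\Phi(t)=\|\cF(\bar\n(t))\|_{\V'}+e^{-t}$. Let ${\bf b}$ be a bounded divergence-free field, and let $F$ satisfy $\|F(t)\|_{\V'}\le\Phi(t)$. The linear problem
\begin{equation}\label{oseen}
\bu_t+A\bu+\Pi({\bf b}\cdot\nabla\bu)=F,\qquad\bu(0)=\bu_0,
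\end{equation}
has a unique solution in $C([0,\infty);\bH)\cap L^2_{\rm loc}([0,\infty);\V)$. It satisfies
\begin{equation}\label{lin}
\frac12\frac d{dt}\|\bu\|_2^2+\|\nabla\bu\|_2^2=\langle F,\bu\rangle .
\end{equation}
By (A3), and by Poincar\'e's inequality when $\Omega$ is bounded,
\begin{equation}\label{apriori}
\sup_t\|\bu\|_2\le M,\qquad\int_0^T\|\nabla\bu\|_2^2\le M_T\quad\text{for all }T>0,
\end{equation}
with constants independent of ${\bf b}$ and $F$.

Let $\cK_0\subset\mathcal X$ be the closed convex set of $\bH$-valued fields in $L^2_{\rm loc}([0,\infty);\V)$ that satisfy \eqref{apriori}. For $\tilde\bu\in\cK_0$ and $0<\sigma<1$, let $J_\sigma\tilde\bu$ be the spatial mollification of its extension by zero. This field is bounded and divergence-free, and it satisfies \eqref{apriori} on $\R^3$. Let $\mathcal S\subset\cK_0$ be the set of all solutions of \eqref{oseen} with ${\bf b}=J_\sigma\tilde\bu$, as $\tilde\bu$, $\sigma$ and $F$ vary.

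\step{2} We show that $\mathcal S$ is relatively compact in $\mathcal X$. Since $\|\bu\|_{12/5}\le C\|\bu\|_2^{3/4}\|\nabla\bu\|_2^{1/4}$, the products ${\bf b}\otimes\bu$ are bounded in $L^4(0,T;L^{6/5})$. Duhamel's formula and \eqref{stokes} give, for $0<s\le\min(1,t)$ and $t\le T$,
$$\|\bu(t)-e^{-sA}\bu(t-s)\|_{L^2+L^{6/5}}\le\Big(\int_{t-s}^t\Phi^2\Big)^{1/2}+C_Ts^{1/4}.$$
The right side tends to zero with $s$, uniformly in $t\le T$ and $\bu\in\mathcal S$. For fixed $s$, the fields $e^{-sA}\bu(t-s)$ are bounded in $H^1$. For $t<s$ we compare instead with $e^{-tA}\bu_0$, which ranges over a compact subset of $L^2$. Hence the set $\{\bu(t):\bu\in\mathcal S,\ t\le T\}$ is relatively compact in $L^1_{\rm loc}$.

On the closure of this set, the topology of $L^1_{\rm loc}$ coincides with the weak topology of $\bH$. Testing \eqref{oseen} with elements of $\mathcal V$ shows that $\mathcal S$ is equicontinuous in the latter. The Arzel\`a-Ascoli theorem gives the assertion.

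Let $\cK\subset\cK_0$ be the closed convex hull of $\mathcal S$. It is compact in $\mathcal X$. Apply Proposition \ref{director} to $\bar\n$, $\ve$ and $\cK$, and obtain the assignment $\tilde\bu\mapsto\n[\tilde\bu]$.

\step{3} Fix $\sigma$, and send $\tilde\bu\in\cK$ to the solution of \eqref{oseen} with
$${\bf b}=J_\sigma\tilde\bu,\qquad F=\cF(\n[\tilde\bu]).$$
By \eqref{f1}, $\|F\|_{\V'}\le\Phi$, so this map takes $\cK$ into $\mathcal S\subset\cK$.

The map is continuous. Indeed, along a convergent sequence in $\cK$ the drifts converge boundedly and locally uniformly, and the forces converge by Proposition \ref{director}(b). Every limit point of the solutions then solves the limiting problem, whose solution is unique. The Schauder-Tychonoff theorem provides a fixed point $\bu^\sigma\in\cK$.

\step{4} Along a sequence $\sigma\to0$ we have $\bu^\sigma\to\bu$ in $\cK$. By \eqref{apriori} and interpolation, both $\bu^\sigma$ and $J_\sigma\bu^\sigma$ converge to $\bu$ locally in $L^2$ in space-time. Also $\bu^\sigma\rightharpoonup\bu$ in $L^2(0,T;\V)$, and $\bu^\sigma(t)\rightharpoonup\bu(t)$ in $\bH$ for every $t$. Put $\n=\n[\bu]$. Proposition \ref{director}(b) gives
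$$\cF(\n[\bu^\sigma])\to\cF(\n)\quad\text{strongly in }L^2(0,T;\V').$$
Passing to the limit in \eqref{oseen} and \eqref{lin}, we obtain \eqref{wu} and property (ii).

Proposition \ref{director}(a) supplies \eqref{wn}, \eqref{f1} and \eqref{f2}. The last of these bounds $\nabla\n$ in $L^\infty(0,\infty;L^2)$, by (A1), (A2) and \eqref{apriori}. Property (ii) and weak continuity imply that $\bu(t)\to\bu_0$ in $L^2$. If (A4) holds, Proposition \ref{director}(c) then gives (i). This proves Theorem \ref{flex}.

\step{5} We conclude with the proof of Theorem \ref{main}. Apply Theorem \ref{flex} to the path of Proposition \ref{path}. This gives a global weak solution with (i) and (ii).

Suppose that $\Omega=\R^3$ and $\cE_0>0$, and take $\ve\le\min(\frac12,\cE_0)$. By (ii), \eqref{f1} and \eqref{pbound},
$$\|\bu(t)\|_2^2+\int_0^t\|\nabla\bu\|_2^2\le\|\bu_0\|_2^2+\int_0^\infty\|\cF(\n)\|_{\V'}^2\le C\cE_0 .$$
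Consequently $\|\cR(\bar\n)+\bu\cdot\nabla\bar\n\|_1\le C\cE_0$, and \eqref{f2} yields $\|\nabla\n\|_2^2\le C\cE_0$. This is (iii).

To obtain infinitely many solutions, fix $\zeta\in C_0^\infty(U;\R^3)$ with $\zeta\times\bar\n\not\equiv0$. For large $j$, the paths $\bar\n_j=\cQ(2^{-j}\zeta)\bar\n$ are admissible and compatible with the data. They satisfy \eqref{pbound}, where applicable, with a slightly larger constant. Each has a positive distance $d_j$ in $L^\infty_tL^1_x$ from all the others. Apply Theorem \ref{flex} to $\bar\n_j$, with $\ve$ as above and smaller than $d_j/3$. By \eqref{f1} the resulting solutions are pairwise distinct. \epf

\end{document}
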